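\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dvol}{\frac{\omega^n}{n!}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tmu}{\widetilde{\mu}}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\renewcommand{\refname}{Bibliography}

\title{Closed Fedosov star products on unstable K\"ahler manifolds.}
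\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A K\"ahler metric whose Fedosov star product is closed is a zero of the Cahen-Gutt moment map $\mu$. Such zeroes have been expected to obey geometric invariant theory, as cscK metrics do. We show that the three basic predictions of this picture (semistability, reductivity and uniqueness) are all false. We construct a polarised threefold which has a closed Fedosov star product and is destabilised, for the Futaki invariant of $\mu$, by a degeneration with smooth central fibre. We give an explicit zero of $\mu$ on a threefold with non-reductive automorphism group, and two inequivalent zeroes in one K\"ahler class of a toric Fano threefold. In the positive direction, for metrics of Calabi type we prove that a lower bound on the Kempf-Ness functional gives a unique zero of $\mu$, and we describe what happens when this bound is lost.
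\end{abstract}

\noindent {\footnotesize {\bf Keywords:} Cahen-Gutt moment map, closed star products, K-stability, Calabi ansatz, ball quotients.}

\newpage

\tableofcontents

\section{Introduction}

In \cite{CG}, Cahen and Gutt found a moment map $\mu$ for the action of Hamiltonian diffeomorphisms on symplectic connections. Fox \cite{Fox} began the study of its zeroes. La Fuente-Gravy \cite{LF1} showed that $\mu(\nabla)=0$ whenever the Fedosov star product $*_\nabla$ is closed. For Levi-Civita connections of K\"ahler metrics, he then built a Futaki invariant $\F$ on the Lie algebra $\h$ of holomorphic vector fields with zeroes \cite{LF2}. It obstructs the existence of a zero of $\mu$ in a K\"ahler class.

These results suggest that closed Fedosov star products are governed by a stability condition, as constant scalar curvature K\"ahler (cscK) metrics are. Futaki and La Fuente-Gravy \cite{FL1} proposed a version of K-stability based on $\F$, and Diez, Futaki and Ratiu \cite{DFR} introduced the corresponding Kempf-Ness functional $\K$. In such a theory a zero of the moment map should force semistability and the reductivity of $\h$, and it should be unique up to automorphisms. For metrics of non-negative Ricci curvature, reductivity was proved by Futaki and Ono \cite{FO} and local uniqueness by La Fuente-Gravy \cite{LF1}. To our knowledge, none of the three statements had been decided in general.

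We show that all three fail. The first fails even for star products which are closed to all orders, and for the mildest test configurations: those with smooth central fibre, whose weight is a value of $\F$ itself (Definition \ref{def:deg}).

\begin{theoremintro}\label{thm:unstable}
For every $n\geq 3$ there are a projective $n$-fold $M$ with no non-zero holomorphic vector field, a smooth degeneration $\X\to\C$ of $M$, and polarisations $\LL_\beta$ of $\X$, indexed by the rational numbers $\beta>1/5$, such that:
\begin{enumerate}
\item for every $\beta$, the class $2\pi c_1(\LL_\beta|_M)$ contains a K\"ahler metric whose Fedosov star product is closed;
\item the weight $\F(\X,\LL_\beta)$ has the sign of $4\beta^2-1$.
\end{enumerate}
For $1/5<\beta<1/2$, the manifold $(M,\LL_\beta|_M)$ is therefore not K-semistable for $\mu$, and $\K$ is unbounded below.
\end{theoremintro}

Both signs occur, so the failure does not depend on a sign convention. Our second result shows that the curvature hypothesis of Futaki and Ono cannot be dropped.

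\begin{theoremintro}\label{thm:nonred}
For every $n\geq 3$ there is a projective $n$-fold which carries a K\"ahler metric with $\mu=0$ and whose Lie algebra $\h$ is not reductive.
\end{theoremintro}

The metric is explicit, see Equation (\ref{eq:explicit}). Both examples are built from $\PP^1$-bundles over a ball quotient found by Hirzebruch \cite{Hir}. Uniqueness fails even on a Fano manifold, namely Sakane's K\"ahler-Einstein threefold \cite{Sak}.

\begin{theoremintro}\label{thm:nonunique}
On the toric Fano threefold $\PP(\OO\oplus\OO(1,-1))\to\PP^1\times\PP^1$, there is an open segment of K\"ahler classes each of which contains two zeroes of $\mu$ that are not related by any automorphism.
\end{theoremintro}

Theorem \ref{thm:nonunique} comes from an existence theory for metrics of Calabi type \cite{Cal,HS}, on $\PP^1$-bundles over products of zeroes of $\mu$. To each admissible K\"ahler class (Definition \ref{def:adm}) we attach an explicit polynomial $G$. It plays the role of the extremal polynomial of \cite{ACGT}.

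\begin{theoremintro}\label{thm:exist}
In an admissible class, $\K$ is bounded below on the metrics of Calabi type if and only if $\F$ vanishes on the fibrewise $\C^*$-action and $G\geq0$ on $[0,1]$. In that case the class contains a zero of $\mu$ of Calabi type. It is unique up to this action, and it minimises $\K$ among the metrics of Calabi type.
\end{theoremintro}

When the class crosses the wall where $G$ starts to change sign, this zero survives and a second one appears (Theorem \ref{thm:wall}). The reason is that the sixth order equation $\mu=0$ reduces to $z''=-Q/z^3$, where $Q$ has the sign of $G$. The Calabi ansatz was applied to another equation involving higher Chern forms by Pingali \cite{Pin} and Sompurkar \cite{Som}.

We do not characterise the K\"ahler manifolds admitting a closed Fedosov star product, a problem posed in \cite{FL2}. Theorems \ref{thm:nonred}--\ref{thm:exist} concern the equation $\mu=0$ and make no claim on the higher order terms of the trace density. Whether a lower bound on $\K$ gives a zero of $\mu$ without a symmetry assumption remains open.

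\section{The moment map, closed star products and stability}

Let $(M,\omega)$ be a closed connected K\"ahler manifold of complex dimension $n$. We write $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ and $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$. The function $S=g^{j\bar k}R_{j\bar k}$ is half the Riemannian scalar curvature. In a unitary frame, put $|R|^2=\sum|R_{j\bar kl\bar m}|^2$ and $|\Ric|^2=\sum|R_{j\bar k}|^2$. In this notation, the value of the moment map at the Levi-Civita connection \cite{LF1,LF2} is
\begin{equation}\label{eq:mu}
\mu(\omega)=\tmu(\omega)-\mu_0,\qquad \tmu(\omega):=2\Delta S+|R|^2-|\Ric|^2 .
\end{equation}
Here $\mu_0$ is the average of $\tmu$, which depends only on $[\omega]$. The function $\tmu$ is additive on products, and $\tmu(c\omega)=c^{-2}\tmu(\omega)$.

Fedosov's construction \cite{Fed} attaches to a symplectic connection $\nabla$ a star product $*_\nabla$ on $C^\infty(M)[[\nu]]$. As in \cite{LF2}, we take the auxiliary series of closed $2$-forms to be zero. The construction is local, and it commutes with diffeomorphisms preserving $\omega$ and $\nabla$. A {\bf trace density} is a formal function $\kappa$ such that $f\mapsto\int f\kappa\,\omega^n$ vanishes on commutators of compactly supported functions. On a connected symplectic manifold there is one of the form $1+O(\nu)$, and any two are proportional by a formal constant, see \cite{GR}. The star product is {\bf closed} \cite{CFS} if $\kappa$ is constant.

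\begin{lemma}\label{lem:sym}
The Fedosov star product of a locally symmetric K\"ahler metric is closed.
\end{lemma}

\begin{proof}
On a small ball around a point $x$, the geodesic symmetry $s_x$ preserves $\omega$ and $\nabla$. Hence $s_x^*\kappa=c\kappa$ for a formal constant $c$. Evaluation at $x$ gives $c=1$. Since $ds_x=-\mathrm{Id}$ at $x$, we get $d\kappa(x)=0$.
\end{proof}

If $h$ is a real function with holomorphic gradient, we write
$$\F(h):=\int_M h\,\mu(\omega)\dvol$$
for the value on $\grad\, h$ of the invariant of \cite{LF2}. The {\bf Kempf-Ness functional} \cite{DFR} is defined up to a constant, on the K\"ahler forms $\omega_\phi=\omega+\ddb\phi$, by
$$d\K(\dot\phi)=\int_M\dot\phi\,\mu(\omega_\phi)\frac{\omega_\phi^n}{n!}.$$
Its critical points are the zeroes of $\mu$. With this sign, the leading term of its Hessian is the non-negative operator $-2\Delta^3$.

\begin{defi}\label{def:deg}
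A smooth degeneration of $M$ is a proper holomorphic submersion $\X\to\C$ with fibre $X_1=M$, together with a $\C^*$-action covering the standard action on $\C$. A polarisation is an equivariant $\mathbb{Q}$-line bundle $\LL$ which is ample on the fibres. Let $\lambda_s$ be the action of $e^{-s/2}$. For an $S^1$-invariant K\"ahler form in $2\pi c_1(\LL|_{X_0})$, the flow $\lambda_s$ on $X_0$ is generated by $\frac12\grad\,h$ for some $h$. The weight of $(\X,\LL)$ is $\F(\X,\LL):=\F(h)$, computed on $X_0$.
\end{defi}

K-semistability for $\mu$ requires at least that these weights be non-negative, however the weight is extended to singular central fibres.

\begin{lemma}\label{lem:slope}
If $\F(\X,\LL)<0$, then $\K$ is unbounded below on the class $2\pi c_1(\LL|_M)$.
\end{lemma}

\begin{proof}
Choose an $S^1$-invariant metric on $\LL$ whose curvature form $\Omega$ is positive on the fibres near $X_0$. Differentiating the metric along $\lambda_s$ gives a smooth function $h$ on $\X$ with $\frac{d}{ds}\lambda_s^*\Omega=\ddb\lambda_s^*h$. On $X_0$ it is the function of Definition \ref{def:deg}. For large $s$, the form $\omega_s=\lambda_s^*\Omega|_M$ is K\"ahler and
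$$\frac{d}{ds}\K(\omega_s)=\int_{X_\tau}h\,\mu(\Omega|_{X_\tau})\frac{\Omega^n}{n!},\qquad\tau=e^{-s/2}.$$
Since the family is smooth, this tends to $\F(\X,\LL)$.
\end{proof}

\section{Zeroes of $\mu$ on $\PP^1$-bundles}

\subsection{Metrics of Calabi type and their Futaki invariant}

Let $L$ be a Hermitian holomorphic line bundle over a closed connected complex manifold $B$ of dimension $d$. We view the bundle of lines $M=\PP(\OO\oplus L)$ as a compactification of $L$, and we omit pull-backs from the notation. For $v\in L\setminus0$, the form $\rho=\ddb\log|v|^2$ comes from $B$ and represents $-2\pi c_1(L)$. Fix a form $\omega_0$ on $B$ such that $\omega_t:=\omega_0+t\rho$ is K\"ahler for all $t\in[0,1]$.

We recall the momentum construction \cite{Cal,HS}. A {\bf profile} is a function $\varphi\in C^\infty([0,1])$, positive on $(0,1)$, with
$$\varphi(0)=\varphi(1)=0,\qquad\varphi'(0)=1,\qquad\varphi'(1)=-1.$$
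Let $u''=1/\varphi$ and let $\Phi:\R\to\R$ be the Legendre transform of $u$, so that $\Phi''=\varphi(\Phi')$. The form
$$\omega=\omega_0+\ddb\,\Phi(\log|v|^2)$$
extends to a K\"ahler form on $M$ in the class $[\omega_0]+2\pi c_1(\OO(1))$. We say it is {\bf of Calabi type}. The profile determines it up to the fibrewise $\C^*$-action. The function $t=\Phi'(\log|v|^2)$ is smooth on $M$, and $\frac12\grad\,t$ generates the flow $v\mapsto e^{s/2}v$. One has $\omega=\omega_t+dt\wedge\theta$, where $\theta$ is the connection form of $L$ and $d\theta=\rho$. The generator $X$ of the rotations satisfies $\theta(X)=1$ and $|X|^2=2\varphi(t)$.

With $p_1=c_1^2-2c_2$, define the polynomials
$$p(t):=\int_B\frac{\omega_t^d}{d!},\qquad q(t):=4\pi^2\int_Bp_1(B)\wedge\frac{\omega_t^{d-2}}{(d-2)!}=-\int_B\tmu(\omega_t)\frac{\omega_t^d}{d!},$$
with $q=0$ if $d=1$. Put $\bar t=\int_0^1tp\,dt\big/\int_0^1p\,dt$.

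\begin{prop}\label{prop:top}
One has $\mu_0\int_0^1p\,dt=-\int_0^1(q+p'')\,dt$ and
\begin{equation}\label{eq:Ft}
\F(t)=-2\pi\int_0^1\big((t-\bar t)(q+p'')+2p'\big)\,dt.
\end{equation}
\end{prop}

\begin{proof}
We use equivariant Chern-Weil theory \cite[Chapter 7]{BGV}, with differential $d_\xi=d+\xi\, i(X)$. The form $\omega+\xi t$ is $d_\xi$-closed. Let $R$ be the curvature of $T^{1,0}M$ and let $A$ be the endomorphism $(t_{j\bar k})$. The equivariant curvature form is $iR-\xi A$, so $\tr\big((iR-\xi A)^2\big)$ represents $4\pi^2$ times the equivariant class $p_1(M)$. Set
$$I(\xi):=\int_Me^{\omega+\xi t}\,\tr\big((iR-\xi A)^2\big).$$
We have $\tr\big((iR)^2\big)\wedge\frac{\omega^{n-2}}{(n-2)!}=(|\Ric|^2-|R|^2)\dvol$. The Bianchi identity gives $\int R_{j\bar k}t_{k\bar j}\,\omega^n=\int t\Delta S\,\omega^n$. Hence
$$I(0)=-\int_M\tmu\dvol,\qquad I'(0)=-\int_Mt\,\tmu\dvol.$$

Let $x$ and $l$ be the equivariant first Chern classes of $\OO(1)$ and $L$. The vertical tangent bundle has class $2x+l$, and $x(x+l)=0$. So $p_1(M)=p_1(B)+l^2$. The class $-2\pi l$ is represented by $d_\xi\theta=\rho+\xi$. Integration along the fibres now gives
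$$I(\xi)=2\pi\int_0^1e^{\xi t}\,(q+p''+2\xi p'+\xi^2p)\,dt.$$
Both formulas follow, because $\F(t)=\int_M(t-\bar t)\tmu\dvol$.
\end{proof}

\subsection{The equation $\mu=0$}

\begin{defi}\label{def:adm}
The class $[\omega]$ is admissible if $B$ is a product of K\"ahler manifolds $(B_a,\eta_a)$ on which $\tmu(\eta_a)$ is a constant $m_a$, and if $\rho=\sum k_a\eta_a$ and $\omega_0=\sum b_a\eta_a$ for real constants $k_a,b_a$.
\end{defi}

Assume from now on in this section that the class is admissible. Put $d_a=\dim B_a$ and $\ell_a=b_a+k_at$. Then $p$ is a positive multiple of $\prod\ell_a^{d_a}$, and $q=-p\sum m_a\ell_a^{-2}$. Define
$$V:=3p\sum_a\frac{d_ak_a^2}{\ell_a^2}\geq0,\qquad \N(\varphi):=p\varphi'^2-2\varphi(p\varphi')'+V\varphi^2 .$$

\begin{prop}\label{prop:ode}
The metric with profile $\varphi$ satisfies $p\,\tmu=\N(\varphi)''-q$.
\end{prop}

\begin{proof}
Choose normal coordinates and normalised potentials $\psi_a$ for the $\eta_a$ at a point of $B$. For a suitable logarithmic fibre coordinate $z^0$, a potential of $\omega$ is
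$$\Psi=\sum b_a\psi_a+\Phi\Big(z^0+\bar z^0+\sum k_a\psi_a\Big).$$
For an index $j$ tangent to $B_a$, write $k_j=k_a$ and $\lambda_j=k_a/\ell_a$. Above the chosen point, the metric is diagonal with entries $\varphi$ and $\ell_a$. The only non-zero third derivatives of type $(2,1)$ are $\Psi_{00\bar0}=\varphi\varphi'$ and $\Psi_{0j\bar j}=k_j\varphi$. Let a superscript $t$ refer to $(B,\omega_t)$. In a unitary frame, and up to the K\"ahler symmetries, the non-zero curvature components are
\begin{gather*}
R_{0\bar00\bar0}=-\varphi'',\qquad R_{0\bar0j\bar j}=-\lambda_j\varphi'+\lambda_j^2\varphi,\\
R_{j\bar kl\bar m}=R^t_{j\bar kl\bar m}-\varphi\lambda_j\lambda_l(\delta_{jk}\delta_{lm}+\delta_{jm}\delta_{lk}).
\end{gather*}
Put $\sigma_r=\sum_j\lambda_j^r$ and $\Sigma_r=\sum_j\lambda_j^rR^t_{j\bar j}$. Their $t$-derivatives are $\sigma_r'=-r\sigma_{r+1}$ and $\Sigma_r'=-(r+1)\Sigma_{r+1}$. Let $Df=(pf)'/p=f'+\sigma_1f$. Taking traces,
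$$R_{0\bar0}=-\varphi''-\sigma_1\varphi'+\sigma_2\varphi,\qquad R_{j\bar k}=R^t_{j\bar k}-\delta_{jk}\lambda_jD\varphi,\qquad S=\Sigma_0-D^2\varphi.$$
It follows that
\begin{align*}
|R|^2&=|R^t|^2-4\varphi\Sigma_2+\varphi''^2+4\sigma_2\varphi'^2-8\sigma_3\varphi\varphi'+(6\sigma_4+2\sigma_2^2)\varphi^2,\\
|\Ric|^2&=|\Ric^t|^2-2\Sigma_1D\varphi+\sigma_2(D\varphi)^2+(\varphi''+\sigma_1\varphi'-\sigma_2\varphi)^2.
\end{align*}
The part of $|R|^2-|\Ric|^2$ which is quadratic in $\varphi$ is
$$-2\sigma_1\varphi'\varphi''+2\sigma_2\varphi\varphi''+(3\sigma_2-\sigma_1^2)\varphi'^2-8\sigma_3\varphi\varphi'+(6\sigma_4+\sigma_2^2-\sigma_1^2\sigma_2)\varphi^2.$$
This equals $DW$, with $W=-\sigma_1\varphi'^2+2\sigma_2\varphi\varphi'-(\sigma_1\sigma_2+2\sigma_3)\varphi^2$. The linear part is $D(2\varphi\Sigma_1)$.

On invariant functions $\Delta f=\Delta^tf+D(\varphi f')$, so
$$2\Delta S=2\Delta^tS^t-D\big(2\varphi\Sigma_1+2\varphi(D^2\varphi)'\big).$$
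The terms in $\Sigma_1$ cancel in (\ref{eq:mu}), and $\tmu(\omega_t)=-q/p$. We obtain
$$\tmu=-q/p+D\big(W-2\varphi(D^2\varphi)'\big).$$
Finally, $\N(\varphi)/p=\varphi'^2-2\varphi\varphi''-2\sigma_1\varphi\varphi'+3\sigma_2\varphi^2$. Both $D(\N(\varphi)/p)$ and $W-2\varphi(D^2\varphi)'$ expand to
$$-2\varphi\varphi'''-4\sigma_1\varphi\varphi''-\sigma_1\varphi'^2+(8\sigma_2-2\sigma_1^2)\varphi\varphi'+(3\sigma_1\sigma_2-6\sigma_3)\varphi^2.$$
Since $D^2(\N(\varphi)/p)=\N(\varphi)''/p$, the formula is proved.
\end{proof}

\begin{defi}
The polynomial $G$ of an admissible class is determined by
$$G''=q+\mu_0p,\qquad G(0)=p(0),\qquad G'(0)=-p'(0).$$
\end{defi}

Thus $p\,\mu=(\N(\varphi)-G)''$. Since $\N(\varphi)'=-p'\varphi'^2-2\varphi(p\varphi')''+(V\varphi^2)'$, every profile satisfies $\N(\varphi)=p$ and $\N(\varphi)'=-p'$ at both ends of $[0,1]$. Hence
\begin{equation}\label{eq:main}
\mu=0\quad\Longleftrightarrow\quad\N(\varphi)=G .
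\end{equation}
Integrating $p\mu$ against $1$ and $t$, we also find
\begin{equation}\label{eq:ends}
G'(1)=-p'(1),\qquad\F(t)=2\pi\big(G(1)-p(1)\big).
\end{equation}

We can now state the complement to Theorem \ref{thm:exist}. In it, $B$, $L$ and the $\eta_a$ are fixed and the constants $b_a$ vary.

\begin{theorem}\label{thm:wall}
Let $\Theta_j\to\Theta$ be admissible classes, all with $\F(t)=0$. Assume that $G\geq0$ on $[0,1]$ for $\Theta$, and let $\varphi$ be the profile given by Theorem \ref{thm:exist}. Assume that the polynomial of each $\Theta_j$ has zeroes in $[0,1]$, all of them simple. Then for large $j$ the class $\Theta_j$ contains two zeroes of $\mu$ of Calabi type, with profiles $\varphi_j^+$ and $\varphi_j^-$. The sequence $\varphi_j^+$ converges to $\varphi$ locally uniformly on $(0,1)$, and no subsequence of $\varphi_j^-$ does.
\end{theorem}

\subsection{A singular Dirichlet problem}\label{sect:ode}

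In this subsection, $Q\in C^\infty([0,1])$ has finitely many zeroes and satisfies $Q>0$ and $Q'=0$ at both ends. We study positive solutions of
\begin{equation}\label{eq:z}
z''=-Q(x)\,z^{-3}.
\end{equation}
A {\bf Dirichlet solution} is a positive solution on $(0,1)$ which tends to $0$ at both ends. For positive $Q$, existence and uniqueness are classical \cite{CRT,Tal}. We need boundary regularity and functions $Q$ that vanish or change sign, so we argue directly.

\begin{lemma}\label{lem:comp}
Let $z$ be a positive solution of (\ref{eq:z}) on $(x_1,x_2)$.
\begin{enumerate}
\item If $Q\geq Q_0>0$ there, then $z^2\geq2\sqrt{Q_0}\,(x-x_1)(x_2-x)/(x_2-x_1)$.
\item If $z$ tends to $0$ at both ends, then $z\leq1+\max|Q|$. If moreover $Q\geq0$, no other positive solution tends to $0$ at both ends.
\item If $z$ is a Dirichlet solution, then $f=z^2$ is smooth on $[0,1]$, with $f'(0)=2\sqrt{Q(0)}$ and $f'(1)=-2\sqrt{Q(1)}$.
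\end{enumerate}
\end{lemma}

\begin{proof}
In terms of $f=z^2$, Equation (\ref{eq:z}) and its derivative read
\begin{equation}\label{eq:f}
f'^2-2ff''=4Q,\qquad ff'''=-2Q'.
\end{equation}
So the square root $\underline z$ of the bound in (1) solves (\ref{eq:z}) with the constant $Q_0$ in place of $Q$. On a component of $\{\underline z>z\}$, the difference $\underline z-z$ would be positive, convex and zero at the ends. This is impossible, which proves (1). The same argument gives the uniqueness in (2). The bound in (2) holds because $z''\geq-\max|Q|$ where $z>1$.

For (3), write $Q'=xQ_1$ with $Q_1$ smooth. By (1), $f/x$ is bounded away from zero near $0$. So $f'''=-2Q_1/(f/x)$ is bounded there, and $f$ is $C^2$ up to $0$ with $f'(0)>0$. If $f$ is $C^k$, then $f/x$ is $C^{k-1}$ and $f$ is $C^{k+2}$. Hence $f$ is smooth, and (\ref{eq:f}) gives $f'(0)$. The other end is treated in the same way.
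\end{proof}

We shoot from $x=0$. For $c\in\R$, consider
\begin{equation}\label{eq:volt}
\psi(x)=2\sqrt{Q(0)}+cx-\frac1x\int_0^x(x-r)^2\,\frac{Q_1(r)}{\psi(r)}\,dr.
\end{equation}
By the contraction principle, this has a unique positive continuous solution near $0$, depending continuously on $(c,Q)\in\R\times C^2$. The function $f=x\psi$ satisfies the second equation in (\ref{eq:f}). It satisfies the first at $0$, hence everywhere. So $z_c:=\sqrt{x\psi}$ solves (\ref{eq:z}). We continue $z_c$ as long as it is positive, and (\ref{eq:volt}) remains valid.

Put $T(c)=\infty$ if $z_c$ is positive on $(0,1]$. Otherwise let $T(c)\in(0,1]$ be the end of its interval of existence. Just to the left of $T(c)$, the function $z_c$ is convex or concave, so it has a limit, which must be $0$. By Lemma \ref{lem:comp}(3), the Dirichlet solutions are exactly the $z_c$ with $T(c)=1$.

By continuous dependence, $z_c$ varies continuously with $(c,Q)$ on compact subsets of $[0,T(c))\cap[0,1]$. In particular $T$ is lower semicontinuous in $(c,Q)$, and the condition $T=\infty$ is open.

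\begin{lemma}\label{lem:shoot}
\begin{enumerate}
\item Suppose $T(c)<1$. If $Q(T(c))>0$, then $T$ is continuous at $(c,Q)$. If $Q\geq0$ is kept fixed, then $T$ is continuous at $c$.
\item Suppose $Q\geq Q_0>0$ on $[0,\delta]$. There is a constant $A$, depending only on $Q_0$, $\delta$ and a bound for $\|Q\|_{C^2}$, such that $T(c)=\infty$ for $c>A$ and $T(c)<\delta$ for $c<-A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In both cases, all nearby solutions are concave in a fixed neighbourhood of $T(c)$, as long as they exist. As $x_1\uparrow T(c)$, the value $z_c(x_1)$ tends to $0$ and $z_c'(x_1)$ stays below a negative constant. So the tangent line at $x_1$ vanishes arbitrarily close to $T(c)$. Nearby solutions have nearby tangent lines at $x_1$ and lie below them. This gives upper semicontinuity.

(2) Let $c\geq\max|Q_1|/\sqrt{Q(0)}$. As long as $\psi\geq\sqrt{Q(0)}$, Equation (\ref{eq:volt}) gives $\psi\geq2\sqrt{Q(0)}$. Hence $T(c)=\infty$. Now let $c$ be any value with $T(c)\geq\delta$. Lemma \ref{lem:comp}(1) gives $\psi\geq\sqrt{Q_0}$ on $[0,\delta/2]$. Equation (\ref{eq:volt}) at $\delta/2$ then yields
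$$0<2\sqrt{Q(0)}+c\delta/2+\max|Q_1|/\sqrt{Q_0},$$
which bounds $c$ from below.
\end{proof}

\begin{prop}\label{prop:one}
If $Q\geq0$, there is a unique $c_0$ with $T(c_0)=1$. Moreover $T(c)<1$ for $c<c_0$, and $T(c)=\infty$ for $c>c_0$.
\end{prop}

\begin{proof}
The sets $\{T<1\}$ and $\{T=\infty\}$ are open and disjoint. They contain neighbourhoods of $-\infty$ and $+\infty$ respectively. So the complement of their union is not empty, and it is a single point by Lemma \ref{lem:comp}(2). The last assertion follows by connectedness.
\end{proof}

\begin{prop}\label{prop:two}
Let $Q_j\to Q$ in $C^2$, with $Q\geq0$. Assume that each $Q_j$ has zeroes, all of them simple. Then for large $j$ there are two Dirichlet solutions for $Q_j$, with parameters $c_j^\pm$. One has $c_j^+\to c_0$, while $c_j^-$ stays in a compact subset of $(-\infty,c_0)$.
\end{prop}

\begin{proof}
Choose $\delta$ such that $Q>0$ on $[0,\delta]\cup[1-\delta,1]$. By lower semicontinuity there is $c_1<c_0$ with $1-\delta<T<1$ on $[c_1,c_0)$. For large $j$, the last zero $x_j^*$ of $Q_j$ lies in $(\delta,1-\delta)$. Write $T_j$ for the function $T$ of $Q_j$, and put
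$$U_j:=\{c\ |\ x_j^*<T_j(c)<1\}.$$
By Lemma \ref{lem:shoot}, these sets are open and uniformly bounded. Given a small $\epsilon>0$, for large $j$ we have $[c_1,c_0-\epsilon]\subset U_j$ and $T_j(c_0+\epsilon)=\infty$. Let $(c_j^-,c_j^+)$ be the component of $U_j$ containing $c_1$. Then $c_j^+\to c_0$ and $c_j^-<c_1$.

It remains to show that $T_j=1$ at every boundary point $c$ of $U_j$. We fix $j$ and drop it from the notation. The conditions $T=\infty$ and $x^*<T<1$ are open, so neither holds at $c$. Suppose that $x_0:=T(c)\leq x^*$. If $Q(x_0)>0$, then $x_0<x^*$, and Lemma \ref{lem:shoot}(1) contradicts $c\in\overline U$. Hence $Q(x_0)\leq0$.

Since the zeroes of $Q$ are simple, there is a closed interval $J\subset(0,x^*]$ with endpoint $x_0$ on which $Q\leq-\gamma|x-x_0|$, for some $\gamma>0$. We take $J$ to the left of $x_0$, unless $Q(x_0)=0$ and $Q'(x_0)<0$. We claim that there are uniformly bounded solutions $z_i$, continuous on $J$ and positive on $J\setminus\{x_0\}$, with $\epsilon_i:=z_i(x_0)\to0$.

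If $J$ is on the left, take $z_i=z_c$. Otherwise take the solutions attached to a sequence of points of $U$ tending to $c$. They are uniformly bounded by Lemma \ref{lem:comp}(2), and concave on a fixed interval to the left of $x_0$. At a point $x_1<x_0$ close to $x_0$, the function $z_c$ is small and has negative slope. So $z_i(x_0)\leq z_i(x_1)$ for large $i$, and the claim follows.

Consider the $z_i$ as functions of $r=|x-x_0|\in[0,2l]$, where $2l$ is the length of $J$. They are convex and take values in a fixed interval $[0,A]$. Therefore
$$z_i(r)\leq\epsilon_i+\frac{Ar}{2l},\qquad z_i'(r)\geq-\frac{\epsilon_i}{r},\qquad z_i'(l)\leq\frac Al.$$
Integrating (\ref{eq:z}) from $r_0$ to $l$ gives
$$\int_{r_0}^l\frac{\gamma r\,dr}{(\epsilon_i+Ar/2l)^3}\leq\frac Al+\frac{\epsilon_i}{r_0}.$$
Let $i\to\infty$ and then $r_0\to0$. The left side tends to infinity and the right side to $A/l$, a contradiction.
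\end{proof}

\subsection{Proofs of Theorems \ref{thm:exist} and \ref{thm:wall}}

Assume $\F(t)=0$. With $y=\sqrt\varphi$, Equation (\ref{eq:main}) becomes
\begin{equation}\label{eq:y}
-4(py')'+Vy=G\,y^{-3}.
\end{equation}
We remove $V$ by a Liouville transformation. Let $w$ solve $4(pw')'=Vw$ with $w(0)>0$ and $w'(0)=0$. It is positive because $V\geq0$. Scale $w$ so that $x(t)=\int_0^t(pw^2)^{-1}$ satisfies $x(1)=1$, and put $y=w\,z(x)$. Then
$$-4(py')'+Vy=-\frac{4}{pw^3}\frac{d^2z}{dx^2},$$
so (\ref{eq:y}) is Equation (\ref{eq:z}) with $Q=pG/4$.

By (\ref{eq:ends}), $Q=p^2/4$ and $Q'=0$ at both ends. So $Q$ satisfies the assumptions of Subsection \ref{sect:ode}. At the ends, $d(z^2)/dx=p\varphi'$. Lemma \ref{lem:comp}(3) then shows that $\varphi=w^2z^2$ defines a bijection between Dirichlet solutions and profiles with $\mu=0$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Under the Legendre transform $\dot\Phi=-\dot u$, so that
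$$d\K=-2\pi\int_0^1\dot u\,(\N(\varphi)-G)''\,dt.$$
If $\F(t)\neq0$, then $\K$ is a non-constant affine function of $s$ along the path $u+st$.

Assume $\F(t)=0$. Then $\N(\varphi)-G$ vanishes to second order at both ends, as does $\dot\varphi=-\varphi^2\dot u''$. Integration by parts gives
$$d\K=2\pi\int_0^1\dot\varphi\,\frac{\N(\varphi)-G}{\varphi^2}\,dt.$$
Fix a profile $\varphi_0$. It follows that, up to a constant,
$$\K=2\pi\int_0^1\big(\Lambda(\varphi)-\Lambda(\varphi_0)\big)dt,\qquad\Lambda(\varphi):=\frac{p\varphi'^2+G}{\varphi}+V\varphi,$$
where the integrand is bounded.

If $G\geq0$, Proposition \ref{prop:one} gives exactly one profile with $\mu=0$. Profiles form a convex set and $\Lambda$ is convex in $(\varphi,\varphi')$, so this critical point is a minimum.

If $G$ is negative somewhere, take a bump function $\chi\neq0$ supported in $\{G<0\}$, and define profiles by $1/\varphi_s=1/\varphi_0+s\chi^2$. On the support of $\chi$,
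$$\frac{\varphi_s'^2}{\varphi_s}=\big((1/\varphi_s)'\big)^2\varphi_s^3\leq A\,\frac{1+s^2\chi^2}{(1+s\chi^2)^3}$$
for a constant $A$. After division by $s$, this is bounded and tends to $0$ pointwise as $s\to\infty$. Hence $\K(\varphi_s)/s\to2\pi\int_0^1G\chi^2dt<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
The functions $w$, $x(t)$ and $Q$ depend smoothly on the class, so Proposition \ref{prop:two} applies. Since $c_j^+\to c_0$, the profiles $\varphi_j^+$ converge to $\varphi$ locally uniformly on $[0,1)$. Any subsequence of $c_j^-$ has a further subsequence tending to some $c\neq c_0$. Near $0$, the corresponding solutions converge to $z_c\neq z_{c_0}$.
\end{proof}

\section{Examples}

\subsection{Hirzebruch's ball quotient}

Take four points $e_1,\dots,e_4$ in general position in $\PP^2$, and let $l_{jk}=0$ be the line through $e_j$ and $e_k$. Let $Y$ be the blow-up at the four points. The six lines and the four exceptional curves add up to a divisor of class $-2K_Y$. Let $\varpi:B\to Y$ be the normalisation of $Y$ in the field generated by the fifth roots of all ratios of the $l_{jk}$.

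We use the following result of Hirzebruch \cite{Hir}, see also \cite{BC1,BC2}. The surface $B$ is smooth. The map $\varpi$ is a Galois cover of degree $5^5$, branched with order $5$ exactly along the ten curves above. The canonical class $K_B=-\frac35\varpi^*K_Y$ is ample, and $c_1^2(B)=3c_2(B)$.

By Yau's theorem \cite{Yau}, $B$ is a quotient of the unit ball of $\C^2$. Put $H:=K_B/3$. The class $2\pi H$ contains a K\"ahler form $\eta$ with $R_{j\bar kl\bar m}=-(\delta_{jk}\delta_{lm}+\delta_{jm}\delta_{lk})$. Thus
\begin{equation}\label{eq:ball}
\tmu(\eta)=12-18=-6,\qquad p_1(B)=3H^2.
\end{equation}
The fibrations in the next lemma are well known. We include the proof for the sake of the constant $2/5$.

\begin{lemma}\label{lem:fib}
There are surjective morphisms $f_1,\dots,f_5$ from $B$ to the Fermat quintic curve $C$ whose fibre classes satisfy $F_1+\dots+F_5=\frac25H$ in $H^2(B,\mathbb Q)$. The fibres of $f_1$ are connected.
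\end{lemma}

\begin{proof}
The pencils of lines through $e_1,\dots,e_4$ and the pencil of conics through all four points give five morphisms $Y\to\PP^1$. Their fibre classes add up to $-2K_Y$. Each pencil has three members made of the lines $l_{jk}=0$. Scale their equations so that $P_0+P_1+P_2=0$. Then $[P_0^{1/5}:P_1^{1/5}:P_2^{1/5}]$ is a rational map $f_i$ from $B$ to $C$, and it is a morphism because $C$ has positive genus. Its composition with the fifth power map $C\to\PP^1$, of degree $25$, is the pull-back of the pencil. Hence $25\sum F_i=-2\varpi^*K_Y=10H$.

On a general line through $e_1$, the ratios of $l_{12},l_{13},l_{14}$ are constant. The three other ratios $l_{jk}/l_{12}$ are affine functions with distinct zeroes, so their fifth roots generate an extension of degree $5^3$. The preimage in $B$ of the strict transform of this line therefore has $25$ irreducible components. It is also a disjoint union of $25$ fibres of $f_1$. So the general fibre is connected, and hence all fibres are.
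\end{proof}

\subsection{Proof of Theorem \ref{thm:unstable}}

We degenerate an extension to a direct sum, as is done for ruled surfaces in the cscK problem \cite{BdB}. Let $N$ be a line bundle of degree $1$ on $C$. Since $H^1(C,N^{-1})\neq0$, there is a non-split extension
$$0\to\OO\to E\to N\to0.$$
The bundle $E$ is stable, because a line subbundle of positive degree would map isomorphically to $N$. Put $M:=\PP(f_1^*E)$, $L:=f_1^*N$ and $F:=c_1(L)=F_1$.

The surface $B$ has no non-zero holomorphic vector field, so those of $M$ are vertical. They are the trace-free endomorphisms of $f_1^*E$. These come from $C$ because $f_1$ has connected fibres, and they vanish because $E$ is stable.

By the Narasimhan-Seshadri theorem \cite{NS}, $\PP(E)$ is a flat $PU(2)$-bundle over $C$. So $M$ is a flat $PU(2)$-bundle over $B$, and for $\beta>0$ it carries the local product metric $\beta\eta+\omega_{FS}$, with fibres of area $2\pi$. This metric is locally symmetric, so its Fedosov star product is closed by Lemma \ref{lem:sym}. The form $2\omega_{FS}$ is the curvature form of the vertical tangent bundle $\OO(2)\otimes L$. The K\"ahler class is therefore $2\pi c_1(\LL_\beta)$, where in additive notation
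$$\LL_\beta:=\OO(1)+\beta H+\tfrac12L.$$

Represent the extension $f_1^*E$ by a $(0,1)$-form $e$ with values in $L^{-1}$. Over $B\times\C$, with coordinate $\tau$ on $\C$, give the smooth bundle $\OO\oplus L$ the holomorphic structure
$$(v_0,v_1)\mapsto(\bar\partial v_0+\tau e\,v_1,\ \bar\partial v_1).$$
Let $\X$ be its projectivisation. The action $\lambda\cdot(v_0,v_1,\tau)=(v_0,\lambda^{-1}v_1,\lambda\tau)$ makes $\X$ a smooth degeneration of $M$, with $X_0=\PP(\OO\oplus L)$. The formula for $\LL_\beta$ defines an equivariant $\mathbb Q$-line bundle on $\X$.

The $F_i$ are nef, and Lemma \ref{lem:fib} gives
$$\beta H-\tfrac12F=(\beta-\tfrac15)H+\tfrac12(F_2+\dots+F_5).$$
So both classes $\beta H\pm\frac12F$ are ample when $\beta>1/5$. Choose K\"ahler forms $\omega_0\in2\pi(\beta H+\frac12F)$ and $\omega_1\in2\pi(\beta H-\frac12F)$, and a metric on $L$ with $\rho=\omega_1-\omega_0$. The resulting metrics of Calabi type show that $\LL_\beta$ is ample on $X_0$. It is then ample on nearby fibres, and on all fibres by equivariance.

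On $X_0$, the flow $\lambda_s$ multiplies $v=v_1/v_0$ by $e^{s/2}$. So the weight is $\F(t)$. We compute it with Proposition \ref{prop:top}, which does not require the class to be admissible. Using $F^2=0$ and (\ref{eq:ball}),
$$\frac{p}{4\pi^2}=\frac{\beta^2H^2}{2}-\beta\,(H\cdot F)\Big(t-\frac12\Big),\qquad\frac{q}{4\pi^2}=3H^2,\qquad\bar t=\frac12-\frac{H\cdot F}{6\beta H^2}.$$
Equation (\ref{eq:Ft}) gives
$$\F(\X,\LL_\beta)=-8\pi^3(H\cdot F)\Big(\frac1{2\beta}-2\beta\Big)=4\pi^3(H\cdot F)\,\frac{4\beta^2-1}{\beta}.$$
Since $H\cdot F>0$, this and Lemma \ref{lem:slope} prove the theorem for $n=3$.

For $n>3$, multiply everything by $n-3$ canonically polarised curves of genus $2$. The metrics stay locally symmetric, no vector field appears, and the weight is multiplied by a positive volume. \qed

\subsection{Proof of Theorem \ref{thm:nonred}}

Choose a point $o\in C$ and let now $L:=\bigotimes_{i=1}^5f_i^*\OO(o)$. This line bundle has a non-zero section, and $c_1(L)=\frac25H$. Give it the metric with $\rho=-\frac25\eta$. On $M=\PP(\OO\oplus L)$, consider
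\begin{equation}\label{eq:explicit}
\omega=\frac7{10}\,\eta+\ddb\log(1+|v|^2).
\end{equation}
Here $\omega_t=\ell\eta$ with $\ell=\frac7{10}-\frac25t>0$. So $\omega$ is a K\"ahler form of Calabi type in an admissible class, with profile $\varphi=t(1-t)$.

Use the variable $x=\frac52\ell=\frac74-t$. The expression of $\N$ is unchanged by this substitution. Up to a common positive factor, $p=x^2$ and $V=6$. Moreover $\varphi=-x^2+ax-b$, with $a=\frac52$ and $b=\frac{21}{16}$. Therefore
$$\N(\varphi)=x^2(a-2x)^2+\varphi\,(6x^2+2ax-6b)=-2x^4+3a^2x^2-8abx+6b^2.$$
Since $x=a\ell$, Proposition \ref{prop:ode} and (\ref{eq:ball}) give
$$\tmu(\omega)=-24+\frac{6a^2}{x^2}-\frac6{\ell^2}=-24.$$
Hence $\mu(\omega)=0$.

As before, all holomorphic vector fields of $M$ are vertical, so they have zeroes. They form the Lie algebra of trace-free endomorphisms of $\OO\oplus L$. Since $L$ is ample, $H^0(B,L^{-1})=0$, and
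$$\h=\C\ltimes H^0(B,L),$$
with $\C$ acting by scalars. This algebra is solvable and not abelian, so it is not reductive. Products with curves of genus $2$ give the other dimensions. \qed

\subsection{Proof of Theorem \ref{thm:nonunique}}

Let now $B=\PP^1\times\PP^1$, with round forms $\eta_1,\eta_2$ of area $2\pi$. Let $L=\OO(1,-1)$ and $M=\PP(\OO\oplus L)$. For $\alpha>1/2$, the functions
$$\ell_1=\alpha-(t-\tfrac12),\qquad\ell_2=\alpha+(t-\tfrac12)$$
define an admissible class $\Theta_\alpha$, and $\Theta_1=\pi c_1(M)$. Theorem \ref{thm:nonunique} is the second part of the following statement.

\begin{theorem}
Let $\alpha_0=\big((7+\sqrt{31})/24\big)^{1/2}\approx0.724$. There is $\epsilon>0$ such that:
\begin{enumerate}
\item for $\alpha\geq\alpha_0$, exactly one profile gives a zero of $\mu$ in $\Theta_\alpha$;
\item for $\alpha_0-\epsilon<\alpha<\alpha_0$, the class $\Theta_\alpha$ contains two zeroes of $\mu$ which are not related by any automorphism of $M$, and $\K$ is unbounded below;
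\item for $1/2<\alpha<1/2+\epsilon$, no zero of $\mu$ in $\Theta_\alpha$ is of Calabi type, although $\F(t)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $q=0$ and, after division by a positive constant,
$$p=\alpha^2-(t-\tfrac12)^2,\qquad V=3(\ell_1/\ell_2+\ell_2/\ell_1)\geq6.$$
Proposition \ref{prop:top} gives $\F(t)=0$ and $\mu_0=24/(12\alpha^2-1)$. So $G$ is strictly convex on $[0,1]$ and symmetric about $1/2$. Its maximum is $G(0)=\alpha^2-\frac14$, and its minimum is
$$G(\tfrac12)=\alpha^2-\frac14-\mu_0\Big(\frac{\alpha^2}8-\frac1{192}\Big)=\frac{96\alpha^4-56\alpha^2+3}{8(12\alpha^2-1)}.$$
For $\alpha>1/2$ this has the sign of $\alpha-\alpha_0$. Theorem \ref{thm:exist} gives (1) and the unboundedness in (2).

For $\alpha<\alpha_0$, the polynomial $G$ has exactly two zeroes in $[0,1]$, and they are simple. So Theorem \ref{thm:wall} applies to any sequence $\alpha_j\uparrow\alpha_0$. To prove (2), it suffices to show that the two metrics it provides are inequivalent for large $j$.

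Since $H^0(B,L^{\pm1})=0$, the Lie algebra of $\mathrm{Aut}(M)$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\C$, and its centre generates the fibrewise action. Every automorphism thus sends the rotation field $X$ to $\pm X$. Now $t$ is the Hamiltonian of $-X$ with range $[0,1]$, and $|X|^2=2\varphi(t)$. An automorphism relating the two metrics would force $\varphi_j^-(t)=\varphi_j^+(t)$ or $\varphi_j^-(t)=\varphi_j^+(1-t)$. The limit profile at $\alpha_0$ is symmetric, by uniqueness. If such automorphisms existed for infinitely many $j$, a subsequence of $\varphi_j^-$ would converge to it, contrary to Theorem \ref{thm:wall}.

For (3), suppose there are solutions along a sequence $\alpha\downarrow1/2$. At a maximum point of $\varphi$, Equation (\ref{eq:main}) gives $6\varphi^2\leq G\leq\alpha^2-\frac14$. So $y=\sqrt\varphi$ tends uniformly to $0$. On the other hand $G(\frac12)\to-\frac5{16}$, so eventually $G\leq-\frac14$ on a fixed neighbourhood of $1/2$. Integrate (\ref{eq:y}) against a non-negative bump function $\chi$ supported there:
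$$\int_0^1y\,\big(-4(p\chi')'+V\chi\big)\,dt=\int_0^1\chi\,G\,y^{-3}\,dt.$$
The left side tends to $0$ and the right side to $-\infty$, a contradiction.
\end{proof}

\end{document}
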